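# Improved tests of conservation laws in post-Newtonian gravity with the Double Pulsar

Claude

*Autonomous unpublished manuscript*

## Abstract

A non-zero parameterized post-Newtonian (PPN) parameter $\zeta_2$ violates momentum conservation and makes an eccentric binary accelerate by itself. The best published limit is $|\zeta_2|<1.3\times10^{-5}$ (Miao et al. 2020). We improve it with the 16-yr timing solution of PSR J0737−3039A. The periastron turned by $272^\circ$ during these observations, so the fitted spin-frequency derivatives are not Taylor coefficients of the signal. We bound their true response for any observing cadence, using published quantities only. With the likelihood and prior of Miao et al., we obtain $|\zeta_2|<1.0\times10^{-6}$ at 95% confidence level, an improvement by a factor of 13. Like its predecessors, this limit assumes that spin noise does not accidentally cancel the signal. We also relax that assumption, for uniform sampling, and find $|\zeta_2|<4.7\times10^{-6}$ if the noise is a random walk in frequency. Finally, we derive the force that $\zeta_2$ exerts on a single magnetized star. For pulsar B it gives a model-dependent test that can be orders of magnitude more sensitive.

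## 1. Introduction

Momentum is conserved in general relativity (GR), but it need not be in other metric theories of gravity. At first post-Newtonian order, violations are described by the PPN parameters $\alpha_3$ and $\zeta_1,\dots,\zeta_4$ (Will 1993). We study $\zeta_2$ and keep the other parameters at their GR values. As in all pulsar tests, the quantity constrained is the strong-field counterpart of the PPN parameter.

If $\zeta_2\neq0$, the center of mass of an eccentric binary with unequal masses accelerates along the line of apsides. This line precesses, so the acceleration contributes to the second derivative $\ddot\nu$ of the observed spin frequency. Will (1992) used the effect in PSR B1913+16 to find $|\zeta_2|<4\times10^{-5}$.

Miao et al. (2020, hereafter M20) extended the test to $\dddot\nu$ and combined four pulsars. At 95% confidence level (C.L.) they obtained $|\zeta_2|<1.3\times10^{-5}$ for a prior flat in $\log_{10}|\zeta_2|$, and $2.6\times10^{-5}$ for a prior flat in $\zeta_2$. Freire & Wex (2024) list this work as the best limit, and we know of no later improvement.

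M20 also derived the full timing delay and identified the Double Pulsar as a promising target. They forecast a sensitivity of order $10^{-8}$ in the absence of red noise, and warned that a low-order Taylor expansion is biased for this system. Kramer et al. (2021, hereafter K21) have since published a 16-yr solution. It contains significant red noise, absorbed by frequency derivatives.

Here we turn that solution into a limit on $\zeta_2$. The main step is an inequality that controls how a published least-squares fit responds to a signal that was not in its model. With the statistical prescription of M20, we find

$$|\zeta_2|<1.0\times10^{-6}\qquad(95\%\ {\rm C.L.}).\tag{1}$$

All our numbers follow analytically from published parameters. No times of arrival (TOAs) are refitted or simulated.

Section 2 gives the signal and the inequality. Section 3 derives Eq. (1) and examines its assumption about spin noise. Section 4 treats the self-acceleration of a magnetized star, and Section 5 summarizes.

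## 2. Binary pulsars with PPN $\zeta_2$

### 2.1 The timing signal

The orbit-averaged self-acceleration has magnitude (Will 1992)

$$a_{\rm cm}=\frac{|\zeta_2|}{2}\,cT_\odot n_b^2\,\frac{m_pm_c|m_p-m_c|}{m^2}\,\frac{e}{(1-e^2)^{3/2}}.\tag{2}$$

Here $m_p$ and $m_c$ are the pulsar and companion masses in solar units, $m=m_p+m_c$, $n_b=2\pi/P_b$, $e$ is the eccentricity, and $T_\odot=4.92549\,\mu$s.

The longitude of periastron advances as $\omega(t)=\omega_0+\dot\omega(t-t_0)$. Integrating the line-of-sight acceleration twice gives the delay found by M20. Up to an unobservable linear function of time, it is

$$\Delta_{\zeta_2}=\zeta_2D\sin\omega(t),\qquad D=\frac{T_\odot}{2}\Big(\frac{n_b}{\dot\omega}\Big)^2\frac{m_pm_c(m_p-m_c)}{m^2}\frac{e\sin i}{(1-e^2)^{3/2}},\tag{3}$$

where $i$ is the orbital inclination.

Let the observations cover $|t-t_0|\le H$, and put $u=(t-t_0)/H$ and $h=\dot\omega H$. The rotational phase divided by $\nu$ changes by $\zeta_2s(u)$, where

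$$s(u)=S\cos hu+C\sin hu,\qquad S=-D\sin\omega_0,\quad C=-D\cos\omega_0.\tag{4}$$

A timing solution describes the same quantity by a polynomial $\sum_jc_ju^j$, with

$$c_3=\frac{\ddot\nu H^3}{6\nu},\qquad c_4=\frac{\dddot\nu H^4}{24\nu},\qquad c_5=\frac{\nu^{(4)}H^5}{120\nu}.\tag{5}$$

For $h\ll1$, the signal's contributions to the $c_j$ are its Taylor coefficients. This gives the relations of Will (1992) and M20, for example $\ddot\nu=\zeta_2\nu D\dot\omega^3\cos\omega_0$. For larger $h$, the contributions depend on the cadence, the weights and the other fitted parameters.

### 2.2 Response of a published fit

Consider a linearized weighted least-squares fit to $N$ TOAs, with design matrix $M$ and weights $W={\rm diag}(w_a)$. The columns of $M$ may include orbital parameters and instrumental offsets. For data $y_a$, the fitted value of $c_j$ is

$$\hat c_j=\sum_aw_ag_ay_a,\qquad g=M(M^TWM)^{-1}{\bf e}_j,$$

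where ${\bf e}_j$ is the unit vector that selects $c_j$. Direct multiplication gives

$$\sum_aw_ag_a^2=\big[(M^TWM)^{-1}\big]_{jj}\equiv\sigma_j^2,$$

which is the formal variance of $\hat c_j$.

By linearity, the signal shifts $\hat c_j$ by $k_j\zeta_2$ for some number $k_j$. Suppose that the signal per unit $\zeta_2$ can be written as $Mp+r$, with $|r_a|\le\delta$ at every TOA. The fit reproduces $Mp$ exactly, so $k_j-p_j=\sum_aw_ag_ar_a$. The Cauchy–Schwarz inequality then gives

$$|k_j-p_j|\le\sigma_j\,\delta\,\Big(\sum_aw_a\Big)^{1/2}.$$

By the definition of the weighted RMS residual $\sigma_{\rm TOA}$, we have $\sum_aw_a=\chi^2/\sigma_{\rm TOA}^2$. With the usual normalization to unit reduced $\chi^2$, we have $\chi^2\le N$. Therefore

$$|k_j-p_j|\le\frac{\sigma_j\,\delta\sqrt N}{\sigma_{\rm TOA}}.\tag{6}$$

The epochs and individual weights do not appear. Gaps in the data and covariances with other parameters enter only through $\sigma_j$. A quoted uncertainty larger than the formal one only makes Eq. (6) more conservative.

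## 3. New limits on $\zeta_2$

### 3.1 Selection of the data

We use the solution in Table IV of K21, obtained with TEMPO from their 30-s TOAs. It fits four frequency derivatives together with the orbital parameters and instrumental offsets. Its reference epoch is the midpoint of the data. The dispersion measure and astrometry were determined separately. We treat them as fixed, since the delay (3) is achromatic and has a period of 21 yr.

**Table 1.** Parameters of PSR J0737−3039A, from Tables I and IV of K21. Parentheses give $1\sigma$ uncertainties. The omitted uncertainties are negligible here.

| Parameter | Value |
|---|---|
| Span; reference epoch $t_0$ (MJD) | 52760–58640; 55700 |
| $\nu$ (Hz) | 44.054069 |
| $\ddot\nu$ (s$^{-3}$) | $-2.286(29)\times10^{-27}$ |
| $\dddot\nu$ (s$^{-4}$) | $1.28(26)\times10^{-36}$ |
| $\nu^{(4)}$ (s$^{-5}$) | $4.580(86)\times10^{-43}$ |
| $P_b$ (d) | 0.10225156 |
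| $e$ | 0.087777 |
| Projected semi-major axis $x_p$ (s) | 1.41503 |
| $\omega_0$, propagated to $t_0$ (deg) | 204.743 |
| $\dot\omega$ (deg yr$^{-1}$) | 16.89932 |
| $m_p$; $m_c$ | 1.33819; 1.24887 |
| $\sin i$ | 0.99994 |
| $N$; $\sigma_{\rm TOA}$ | $<10^6$; 26.0 $\mu$s |

These values give $H=2.54016\times10^8$ s and

$$D=28.24\ {\rm s},\qquad h=2.3741,\qquad S=11.82\ {\rm s},\qquad C=25.65\ {\rm s}.\tag{7}$$

The masses were derived in GR. Corrections to them of relative order $\zeta_2$ do not matter here.

We leave out two more recent solutions. The MeerKAT solution for the same pulsar, with $\ddot\nu=-9.5(12)\times10^{-27}\,{\rm s^{-3}}$, spans only 3 yr (Hu et al. 2022). For PSR J1757−1854, Singha et al. (2026) find $\ddot\nu=-4.1(16)\times10^{-27}\,{\rm s^{-3}}$, which at face value would give a limit near $5\times10^{-6}$. However, their higher derivatives imply that $\ddot\nu$ is more than 40 times larger elsewhere in the span. Including either solution in the likelihood below could only tighten the result.

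### 3.2 Individual bounds on $\zeta_2$

To apply Eq. (6), we expand Eq. (4) in Chebyshev polynomials $T_n(u)$:

$$\cos hu=J_0+2\sum_{n\ge1}(-1)^nJ_{2n}T_{2n},\qquad \sin hu=2\sum_{n\ge0}(-1)^nJ_{2n+1}T_{2n+1}.$$

The Bessel functions $J_n=J_n(h)$ obey $|J_n|\le(h/2)^n/n!$ and take the following values.

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $10^3J_n$ | 193.38 | 61.98 | 15.467 | 3.169 | 0.5516 | 0.0835 | 0.0112 |

Collecting the terms of degree at most two into $q(u)$, we write

$$s=q-2CJ_3T_3+2SJ_4T_4+2C(J_5-J_7)T_5+r_1.\tag{8}$$

With $u=\cos\vartheta$, the remainder is

$$r_1=-2SJ_6\cos6\vartheta+4CJ_7\sin\vartheta\sin6\vartheta+(\text{terms with }n\ge8).$$

The first two terms together are at most $2(S^2J_6^2+4C^2J_7^2)^{1/2}=0.094$ s in magnitude. The others add less than 0.003 s.

The delay also shifts the time at which the orbital delays are evaluated. The quadratic part $q$ of this shift is absorbed by the fitted epoch of periastron, $P_b$ and $\dot P_b$. Equation (8) gives $|s-q|<12.3$ s for the rest. The orbital delay changes at a rate of at most $x_pn_b(1+e)/\sqrt{1-e^2}=1.1\times10^{-3}$, so this adds less than 0.014 s to the remainder. Short-period post-Newtonian terms are of order microseconds per unit $\zeta_2$ and are negligible.

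We may therefore take $\delta=0.111$ s, and Eq. (6) becomes

$$|k_j-p_j|\le4.27\ {\rm s}\times\frac{\sigma_j}{1\,\mu{\rm s}}.\tag{9}$$

The $p_j$ are the coefficients of $u^j$ in the polynomial part of Eq. (8):

$$p_3=-8C\,[J_3+5(J_5-J_7)],\qquad p_4=16SJ_4,\qquad p_5=32C(J_5-J_7).\tag{10}$$

Table 2 lists the results. Every $k_j$ is bounded away from zero. In particular $k_4\ge7.3$ s, whereas a Taylor expansion would assign it the value $Sh^4/24=15.6$ s.

M20 treat the $\zeta_2$ contribution to a measured derivative as a zero-mean Gaussian. Its variance is the squared measured value plus the squared uncertainty. This encodes the assumption that other contributions do not accidentally cancel the signal. In our notation, each derivative then gives a Gaussian in $\zeta_2$ of width

$$Z_j=\frac{(c_j^2+\sigma_j^2)^{1/2}}{|k_j|}.\tag{11}$$

We always use the smallest $|k_j|$ allowed by Eq. (9).

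**Table 2.** Measured coefficients, responses, and individual 95% bounds $1.96Z_j$.

| $j$ | Quantity | $c_j$ ($\mu$s) | $\sigma_j$ ($\mu$s) | Allowed range of $k_j$ (s) | $Z_j$ | Bound |
|---|---|---|---|---|---|---|
| 3 | $\ddot\nu$ | −141.7 | 1.80 | $-55.0\pm7.7$ | $3.0\times10^{-6}$ | $5.9\times10^{-6}$ |
| 4 | $\dddot\nu$ | 5.04 | 1.02 | $11.7\pm4.4$ | $7.0\times10^{-7}$ | $1.4\times10^{-6}$ |
| 5 | $\nu^{(4)}$ | 91.6 | 1.72 | $12.2\pm7.4$ | $1.9\times10^{-5}$ | $3.7\times10^{-5}$ |

The best individual bound in M20 is $2.9\times10^{-5}$, from PSR B2127+11C. The first two rows improve on it by factors of about 5 and 20. No single value of $\zeta_2$ reproduces the three $c_j$, so their significance is evidence of noise and not of a detection.

### 3.3 A combined bound on $\zeta_2$

The likelihood of M20 is the product of the factors from $\ddot\nu$ and $\dddot\nu$. Here it reads

$$\ln{\cal L}=-\frac{\zeta_2^2}{2Z^2},\qquad Z=(Z_3^{-2}+Z_4^{-2})^{-1/2}\le6.9\times10^{-7}.\tag{12}$$

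Lowering $Z$ multiplies ${\cal L}$ by a decreasing function of $|\zeta_2|$, which lowers every posterior quantile of $|\zeta_2|$. Using the largest allowed $Z$ is therefore conservative.

We take the two priors of M20, both supported on $z_0\le|\zeta_2|\le10^{-3}$ with $z_0=10^{-7}$. The upper cutoff has no effect. For the prior flat in $\log_{10}|\zeta_2|$, the substitution $x=\zeta_2^2/2Z^2$ gives

$$P(|\zeta_2|>z)=\frac{E_1(z^2/2Z^2)}{E_1(z_0^2/2Z^2)},\qquad E_1(x)=\int_x^\infty\frac{e^{-x'}}{x'}\,dx'.\tag{13}$$

The denominator is $E_1(0.0105)=3.99$, and $E_1(1.06)=0.199$. The 95% point is thus $z=1.46Z$.

For the prior flat in $\zeta_2$, the tail probability is ${\rm erfc}(z/\sqrt2Z)/{\rm erfc}(z_0/\sqrt2Z)$, and the 95% point is $z=2.01Z$. Hence, at 95% C.L.,

$$|\zeta_2|<1.0\times10^{-6}\qquad\text{(prior flat in }\log_{10}|\zeta_2|),\tag{14}$$

$$|\zeta_2|<1.4\times10^{-6}\qquad\text{(prior flat in }\zeta_2).\tag{15}$$

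These are 13 and 19 times tighter than the corresponding limits of M20. They come from one system, so they do not require the strong-field parameter to be the same in different binaries.

As a check on the comparison, the flat-prior limit of M20 corresponds to $Z=1.33\times10^{-5}$. Equation (13) then gives $1.4\times10^{-5}$, close to their $1.3\times10^{-5}$.

Equation (14) is driven by $\dddot\nu$. With $\ddot\nu$ alone, Eq. (13) gives $|\zeta_2|<3.7\times10^{-6}$.

### 3.4 Allowing for cancellation by spin noise

A measured derivative can be small by chance. We now drop the no-cancellation assumption and model the noise explicitly. We take it to be Gaussian, with a residual spectrum proportional to $f^{-\gamma}$ and an unknown amplitude, and we neglect the much smaller white noise.

In this subsection only, we idealize the sampling as uniform and ignore covariances with the other fitted parameters. The Legendre coefficients $b_l$ of the fitted polynomial are then orthogonal projections of the data, as in the timing-noise analyses of Groth (1975) and Deeter & Boynton (1982). From Table 2,

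$${\bf b}=(b_3,b_4,b_5)=\Big(\tfrac25c_3+\tfrac49c_5,\ \tfrac8{35}c_4,\ \tfrac8{63}c_5\Big)=(-15.98,\ 1.15,\ 11.63)\ \mu{\rm s}.$$

We use the expansion $e^{ixu}=\sum_l(2l+1)i^lj_l(x)P_l(u)$, where the $j_l$ are spherical Bessel functions. It shows that the mean of ${\bf b}$ is $\zeta_2\boldsymbol\kappa$, with

$$\boldsymbol\kappa=\big(-7Cj_3(h),\ 9Sj_4(h),\ 11Cj_5(h)\big)=(-16.57,\ 2.75,\ 1.64)\ {\rm s}.$$

The same expansion gives

$${\rm Cov}(b_l,b_{l'})\propto(2l+1)(2l'+1)\cos\frac{(l-l')\pi}{2}\int_0^\infty x^{-\gamma}j_l(x)j_{l'}(x)\,dx.$$

For $l,l'\ge3$ the integral converges when $0\le\gamma<7$. By the Weber–Schafheitlin formula (Watson 1944, §13.41), its dependence on $l$ and $l'$ is

$$\frac{\Gamma\big(\frac{l+l'+1-\gamma}{2}\big)}{\Gamma\big(\frac{l+l'+3+\gamma}{2}\big)\,\Gamma\big(\frac{\gamma+2+l-l'}{2}\big)\,\Gamma\big(\frac{\gamma+2-l+l'}{2}\big)}.$$

The covariance is therefore an unknown multiple of the symmetric matrix $\Sigma$ whose non-zero entries are

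$$\Sigma_{33}=49\,\frac{9+\gamma}{7-\gamma},\quad\Sigma_{44}=81,\quad\Sigma_{55}=121\,\frac{9-\gamma}{11+\gamma},\quad\Sigma_{35}=-\frac{77\gamma}{\gamma+2}.\tag{16}$$

Write $({\bf x},{\bf y})={\bf x}^T\Sigma^{-1}{\bf y}$. The generalized least-squares estimate and its squared standard error are

$$\hat\zeta_2=\frac{(\boldsymbol\kappa,{\bf b})}{(\boldsymbol\kappa,\boldsymbol\kappa)},\qquad\epsilon^2=\frac12\left[\frac{({\bf b},{\bf b})}{(\boldsymbol\kappa,\boldsymbol\kappa)}-\hat\zeta_2^2\right].\tag{17}$$

There are three data and one fitted parameter. For any noise amplitude, $(\hat\zeta_2-\zeta_2)/\epsilon$ thus follows Student's distribution with two degrees of freedom. The 95% interval is $\hat\zeta_2\pm4.30\,\epsilon$.

**Table 3.** Limits that allow for cancellation, for uniform sampling. The inner products use $\boldsymbol\kappa$ in s and ${\bf b}$ in $\mu$s.

| $\gamma$ | Random walk in | $(\boldsymbol\kappa,\boldsymbol\kappa)$ | $(\boldsymbol\kappa,{\bf b})$ | $({\bf b},{\bf b})$ | $10^6\zeta_2$ (95%) | Bound |
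|---|---|---|---|---|---|---|
| 2 | phase | 3.00 | 2.00 | 3.07 | $0.7\pm2.3$ | $3.0\times10^{-6}$ |
| 4 | frequency | 1.59 | 0.629 | 3.38 | $0.4\pm4.3$ | $4.7\times10^{-6}$ |
| 6 | spin-down | 0.474 | 0.610 | 6.76 | $1.3\pm10.8$ | $1.2\times10^{-5}$ |

All three intervals contain zero. They are wider than Eq. (15), which shows how much the no-cancellation assumption contributes. They use no prior on $\zeta_2$, so their natural counterpart in M20 is the flat-prior limit $2.6\times10^{-5}$. They improve on it by factors of 2 to 9, although that limit excludes cancellation.

## 4. Self-acceleration of a magnetized star

Equation (2) treats the stars as spherical. The PPN equations of motion also contain self-acceleration terms that vanish for spherical bodies (Will 1993, §6.2). Bartlett & Van Buren (1986) used the asymmetry of the Moon in a related test of active and passive mass. Here we evaluate the $\zeta_2$ term for a star distorted by its magnetic field.

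### 4.1 The self-force

Let $\rho$ be the density and $U>0$ the Newtonian potential. The parameter $\zeta_2$ adds a force density $\zeta_2\rho\nabla\Phi_2/c^2$, where $\Phi_2=G\int\rho'U'|{\bf x}-{\bf x}'|^{-1}dV'$. Integrating over the star and exchanging ${\bf x}$ with ${\bf x}'$ gives

$${\bf F}=-\frac{\zeta_2}{c^2}\int\rho\,U\nabla U\,dV.$$

Consider a fluid star of negligible rotation, with pressure $P$ and Lorentz force density ${\bf f}$. In equilibrium $\rho\nabla U=\nabla P-{\bf f}$. An integration by parts gives

$${\bf F}=\frac{\zeta_2}{c^2}\int(U{\bf f}+P\nabla U)\,dV.\tag{18}$$

We expand to first order in ${\bf f}$ about a spherical star, for which $\nabla P_0=\rho_0\nabla U_0$ and $U_0'=-GM(r)/r^2$. Put $X=\delta P-\rho_0\,\delta U$. Then

$$\int P\nabla U\,dV=\int(\delta P\,\nabla U_0-\delta U\,\nabla P_0)\,dV=\int XU_0'\,\hat{\bf r}\,dV.$$

The tangential part of the perturbed equilibrium equation is ${\bf f}_\perp=\nabla_\perp X$. On each sphere, $\oint\nabla_\perp X\,d\Omega=(2/r)\oint X\hat{\bf r}\,d\Omega$. Eliminating $X$, we obtain

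$${\bf F}=\frac{\zeta_2}{c^2}\int\left[U_0(r)\,{\bf f}-\frac{GM(r)}{2r}\,{\bf f}_\perp\right]dV.\tag{19}$$

This holds for any equation of state, and the distortion of the star need not be solved for.

As an example, let the currents flow in a thin layer at the surface $r=R$ of a star of mass $M_*$. In Gaussian units, let the radial field there be

$$B_r=B_1\cos\theta+B_2P_2(\cos\theta).$$

Matching the current-free interior and exterior fields gives the jump

$$[B_\theta]=\tfrac32B_1\sin\theta+\tfrac52B_2\sin\theta\cos\theta.$$

The first term of Eq. (19) vanishes, because $U_0$ is constant on the layer and the total Lorentz force is zero. The tangential force per unit area is $B_r[B_\theta]\hat{\boldsymbol\theta}/4\pi$. Using the angular averages $\langle\sin^2\theta\cos^2\theta\rangle=-\langle P_2\sin^2\theta\rangle=2/15$, its axial component integrates to $-2R^2B_1B_2/15$. The star therefore accelerates along its magnetic axis at

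$$a_*=\frac{F}{M_*}=\zeta_2\frac{GRB_1B_2}{15c^2}=\zeta_2\frac{GB_1^2d}{5c^2}.\tag{20}$$

Here $d=RB_2/3B_1$ is the axial offset of the equivalent displaced dipole. With $B_{12}=B_1/10^{12}$ G, Eq. (20) gives $a_*=1.5\,\zeta_2B_{12}^2\,(d/1\,{\rm km})$ cm s$^{-2}$. For comparison, Eq. (2) gives $7.4\times10^{-5}|\zeta_2|$ cm s$^{-2}$ for the Double Pulsar.

### 4.2 Discussion

Pulsar B has a spin-down field of order $10^{12}$ G (Lyne et al. 2004). Its self-force gives the binary a line-of-sight acceleration $0.48\,\eta\,a_*$. The factor 0.48 is $m_c/m$, and $\eta$ is the line-of-sight component of B's magnetic axis, averaged over its rotation and over the observations.

This acceleration changes the observed $\dot P_b=-1.248\times10^{-12}$ through the Doppler effect. K21 find agreement with GR to a fraction $1.3\times10^{-4}$ at 95% C.L., which limits the acceleration to $5.5\times10^{-10}$ cm s$^{-2}$. For the field model above,

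$$|\zeta_2|\,B_{12}^2\,\frac{|\eta d|}{1\ {\rm km}}\lesssim10^{-9}.\tag{21}$$

This is stronger than Eq. (14) once $B_{12}^2|\eta d|$ exceeds about one meter. For $B_{12}=1$, $\eta=0.1$ and $d=1$ km, it gives $|\zeta_2|\lesssim10^{-8}$.

We do not claim this as a limit on $\zeta_2$ alone. Large departures from a centered dipole have been inferred for another pulsar (Bilous et al. 2019), but the asymmetry of pulsar B has not been measured. The coefficient also depends on the interior currents, and we have neglected crustal stresses, superconductivity and higher post-Newtonian orders.

Because B's spin precesses, the same force contributes to the frequency derivatives of pulsar A. Section 3, like all earlier tests, uses the signal for spherical stars. The magnetic term could appreciably weaken those limits only by nearly canceling the unrelated orbital term.

## 5. Summary

We derived an inequality, Eq. (6), that bounds the response of a published timing solution to an unmodeled signal for any cadence. We applied it to the 16-yr Double Pulsar solution and adopted the least favorable response. With the likelihood and logarithmic prior of M20, the result is

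$$|\zeta_2|<1.0\times10^{-6}\qquad(95\%\ {\rm C.L.}),$$

which is 13 times tighter than the previous best limit.

If cancellation by spin noise is allowed, the limit for uniform sampling lies between $3.0\times10^{-6}$ and $1.2\times10^{-5}$ for the three random-walk spectra considered. A joint fit of Eq. (3) and a noise model to the TOAs would determine which spectrum applies.

We also obtained the $\zeta_2$ self-force on a magnetized fluid star, Eq. (19). An independent measurement of the field asymmetry of a strongly magnetized neutron star could turn it into a much stronger test of momentum conservation.
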